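\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{qst}[thm]{Question}
\newtheorem{clm}{Claim}[thm]

\newcommand{\FC}{\mathfrak{C}}
\newcommand{\sop}[1]{\ensuremath{\mathrm{SOP}_{#1}}}
\newcommand{\nsop}[1]{\ensuremath{\mathrm{NSOP}_{#1}}}
\newcommand{\sopp}{\ensuremath{\mathrm{SOP}''_2}}
\newcommand{\rest}{{\upharpoonright}}
\newcommand{\Tord}{T^*_{\mathrm{ord}}}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\Sk}{Sk}
\DeclareMathOperator{\Th}{Th}

\title{More on SOP$_2$ and $\lhd^*$-maximality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper follows up \cite{DjSh} and \cite{ShUs}. We give a short direct
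proof of their theorem that, under an instance of GCH, a $\lhd^*$-maximal
theory has \sop2. The main step, proved in ZFC, realizes a type made of
\nsop2 formulas without making a given cut definable. The same step yields
the equivalence of \sopp\ and \sop2. No tree indiscernibles or Ramsey
theorems are used.
\end{abstract}

\maketitle

\section{Introduction and preliminaries}

This paper concerns the main result of Shelah and Usvyatsov \cite{ShUs},
which finishes the work of D\v{z}amonja and Shelah \cite{DjSh}: maximality
in the interpretability order $\lhd^*$ of \cite{Sh} implies \sop2. We begin
with the definitions.

Theories are complete and first order, and $|T|$ is the number of formulas
of $T$. Variables and parameters may be finite tuples. For sequences,
$\eta\lhd\nu$ means that $\eta$ is a proper initial segment of $\nu$.

\begin{dfn}\label{dfn:sop}
\begin{enumerate}
\item A formula $\varphi(x,y)$ has \sop2 if some family
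$\langle a_\eta:\eta\in{}^{\omega>}2\rangle$ satisfies:
\begin{itemize}
\item[(a)] $\{\varphi(x,a_{\rho\rest\ell}):\ell<\omega\}$ is consistent for
each $\rho\in{}^\omega2$;
\item[(b)] $\varphi(x,a_\eta)\wedge\varphi(x,a_\nu)$ is inconsistent for
incomparable $\eta,\nu$.
\end{itemize}
\item It has \sopp\ if for some $n,m\ge1$ there are tuples $a_{\bar\eta}$,
indexed by the chains $\bar\eta=\langle\eta_0\lhd\dots\lhd\eta_n\rangle$ of
${}^{\omega>}2$, such that:
\begin{itemize}
\item[(a)] $\{\varphi(x,a_{\bar\eta}):\eta_n\lhd\rho\}$ is consistent for
each $\rho\in{}^\omega2$;
\item[(b)] whenever $h:{}^{n\ge}m\to{}^{\omega>}2$ preserves $\lhd$ and
incomparability, the set
$\{\varphi(x,a_{\langle h(\eta\rest\ell):\ell\le n\rangle}):\eta\in{}^nm\}$
is inconsistent.
\end{itemize}
\item A theory has one of these properties if one of its formulas does.
\nsop2 is the negation of \sop2.
\end{enumerate}
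\end{dfn}

In \cite{ShUs} the tree in (2) may be taller, with only nodes of successor
length used. By compactness this makes no difference. Also, (2)(b) for one
$m$ implies it for all larger $m$.

\begin{dfn}
Let $\mu$ be regular. We write $T_1\lhd^*_\mu T_2$ if some theory $T^*$ with
$|T^*|<\mu$ interprets both $T_1$ and $T_2$ so that, in each $M\models T^*$,
if the interpreted model of $T_2$ is $\mu$-saturated then so is that of
$T_1$. A theory $T$ is \emph{$\lhd^*_\mu$-maximal} if $T'\lhd^*_\mu T$
whenever $|T'|<\mu$. It is \emph{$\lhd^*$-maximal} if for each $T'$ we have
$T'\lhd^*_\mu T$ for all large regular $\mu$. The theory of dense linear
orders without endpoints is denoted by $\Tord$.
\end{dfn}

We reprove the following two statements, which are Theorem 3.13 of
\cite{ShUs} and the conclusion drawn just before it (we use the numbering of
the 2004 preprint).
\begin{itemize}
\item[(A)] If $\lambda>|T|$ is regular, $2^\lambda=\lambda^+$ and $T$ is
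$\lhd^*_{\lambda^+}$-maximal, then $T$ has \sop2.
\item[(B)] A formula with \sop2 has \sopp. If $\vartheta(x,y)$ has \sopp,
then some conjunction
$\vartheta^{\langle k\rangle}=\bigwedge_{\ell<k}\vartheta(x,y_\ell)$ has
\sop2.
\end{itemize}

The existing proof of (A), which is the one quoted in \cite{MS} and
\cite{Ch}, has three stages. In \cite[\S3]{DjSh} one passes from $\lhd^*$ to
an auxiliary order $\lhd^{**}$, and then from $\lhd^{**}$-maximality to
\sopp. The third stage is (B), proved in \cite{ShUs} by taking a minimal
inconsistent configuration in an indiscernible tree. That stage needs a
modeling theorem for trees. The revised version of \cite{DjSh} reports that
the one originally invoked is incorrect; for correct theorems of this kind
see \cite{KK,KKS}. The case $n=1$ of (B) already contains the theorem of Kim
and Kim \cite{KK} that $k$-TP$_1$ implies TP$_1$. The converse of (A) is due
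to Malliaris and Shelah \cite{MS}, and it is now known that \sop1, \sop2 and
\sop3 agree for theories \cite{Mu,Ch}. We use none of these results.

In the second section we prove a single extension theorem
(Theorem~\ref{thm:ext}). Its proof first enlarges the given type so that it
refutes as many formulas as possible, and then omits types. If the omitting
gets stuck, an \sop2 tree is built directly, by induction on its depth. Thus
$\lhd^{**}$, \sopp\ and indiscernible trees all disappear from the proof
of~(A).

In the third section we obtain (A) by iterating the extension theorem, and
(B) by applying it once.

The closest earlier argument is \cite[\S1]{DjSh}, and our overall plan comes
from there: keep a $(\lambda,\lambda)$-cut undefinable along a chain of
$\lambda^+$ models. There the extension step is done for the particular
theory $T^*_{\mathrm{feq}}$, assuming $\lambda^{<\lambda}=\lambda$, by
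quantifier elimination and a tree of embeddings. The omitting of types below
is the classical argument for uncountable languages \cite[\S2.2]{CK}, and the
maximal choice of a type imitates the construction of existentially closed
models. Ultrafilter limits over small sets have been used in related ways in
the ``higher formulas'' of \cite{MS} and in \cite{KRS}.

\section{More on realizing \nsop2 types}

Throughout this section $\lambda$ is an uncountable regular cardinal, and
$T^*$ is a theory with Skolem functions and $|T^*|\le\lambda$. We work in its
monster model $\FC$. Models are elementary submodels of $\FC$, and $\Sk(A)$
is the Skolem hull of $A$. ``Almost all'' means all but a set bounded in
$\lambda$.

Let $(P,\le)$ be a nonempty $\emptyset$-definable partial order. Two elements
are \emph{compatible} if they have a common upper bound; otherwise we write
$s\perp s'$. A subset of $P$ is \emph{linked} if its elements are pairwise
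compatible. We assume that every element of $P$ lies below two incompatible
ones. The examples we need are the binary tree, and the intervals of a dense
linear order under reverse inclusion.

\begin{lem}\label{lem:chain}
There is a strictly increasing sequence $\langle t_i:i<\lambda\rangle$ in $P$
such that no linked set definable over $\{t_i:i<\lambda\}$ contains
unboundedly many $t_i$.
\end{lem}

\begin{proof}
Given $\langle t_j:j<i\rangle$, take an upper bound $u$ for it. Strictly
above $u$ there are arbitrarily large finite sets of pairwise incompatible
elements, hence by saturation such a set of size $(2^\lambda)^+$. Two of its
members have the same type over $\{t_j:j<i\}$; let $t_i$ be one of them. Then
$t_i$ belongs to no linked set definable over $\{t_j:j<i\}$. This suffices,
as a formula has finitely many parameters.
\end{proof}

Fix such a sequence.

\begin{dfn}
A set $A$ is \emph{free} if it contains (the coordinates of) every $t_i$, and
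no $A$-definable linked set contains unboundedly many $t_i$. An element
$s\in P$ is \emph{off the chain} if $s\perp t_i$ for some $i$, and hence for
almost all $i$.
\end{dfn}

Skolem hulls of free sets are free, and so are increasing unions of free
sets. In particular there is a free model of size $\lambda$.

\begin{lem}\label{lem:free}
Let $N$ be a free model.
\begin{enumerate}
\item If $W\subseteq P$ is $N$-definable and contains unboundedly many $t_i$,
then some $s\in W$ from $N$ is off the chain.
\item If $\tp(d/N)$ is finitely satisfiable in a set $B$ of fewer than
$\lambda$ tuples from $N$, then $Nd$ is free.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The elements of $W$ which are compatible with all of $W$ form an
$N$-definable linked set. So some $t_i\in W$ is not among them, that is,
$s\perp t_i$ for some $s\in W$. As $N\prec\FC$, we can take $s$ in $N$.

(2) Suppose $\zeta(y,s)$ is over $N$ and $\zeta(d,\FC)$ is a linked set
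containing unboundedly many $t_i$. For each of these $i$ there is $b_i\in B$
such that $\zeta(b_i,\FC)$ is linked and contains $t_i$. One $b\in B$ serves
for unboundedly many $i$, contradicting the freeness of $N$.
\end{proof}

The next proposition is our only source of \sop2.

\begin{prp}\label{prp:tree}
Let $N$ be a free model, $\chi(x,y)$ a formula, and
$\langle Y_s:s\in P\rangle$ a uniformly $N$-definable family of sets of
$y$-tuples. Let $S\subseteq\lambda$ be unbounded and let $g_j$, for $j\in S$,
be tuples from $N$. Assume:
\begin{itemize}
\item[(a)] $\{\chi(x,g_j):j\in S\}$ is consistent;
\item[(b)] for each $i<\lambda$, $g_j\in Y_{t_i}$ for almost all $j\in S$;
\item[(c)] if $s$ is off the chain and $g\in Y_s$, with $s,g$ from $N$, then
$\chi(x,g)\wedge\chi(x,g_j)$ is inconsistent for almost all $j\in S$.
\end{itemize}
Then $\chi$ has \sop2.
\end{prp}

\begin{proof}
An \emph{$n$-tree for} a formula $\rho(x)$ is a family
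$\langle b_\eta:\eta\in{}^{n>}2\rangle$ such that
$\rho(x)\wedge\bigwedge_{\ell<n}\chi(x,b_{\eta\rest\ell})$ is consistent for
each $\eta\in{}^n2$, and $\chi(x,b_\eta)\wedge\chi(x,b_\nu)$ is inconsistent
for incomparable $\eta,\nu$. This is a first order condition. By compactness
it is enough to prove the following for every $n$.

\begin{clm}
If $X$ is $N$-definable and contains $g_j$ for almost all $j\in S$, and
$\rho(x)$ is a finite conjunction of formulas $\chi(x,g_j)$, then $X$
contains an $n$-tree for $\rho$.
\end{clm}

For $n=0$ this follows from (a). Assume it for $n$. Pick some $g_k\in X$ as
the root, and put $\rho'=\rho\wedge\chi(x,g_k)$. The set
\[
W=\{s\in P: X\cap Y_s\text{ contains an $n$-tree for }\rho'\}
\]
is $N$-definable. By (b) and the induction hypothesis it contains every
$t_i$. By Lemma~\ref{lem:free}(1), some $s\in W$ from $N$ is off the chain.
Choose in $N$ an $n$-tree $L\subseteq X\cap Y_s$ for $\rho'$. As $L$ is
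finite, the set
\[
X'=\{g\in X:\chi(x,g)\wedge\chi(x,b)\text{ is inconsistent for all }b\in L\}
\]
is $N$-definable, and by (c) it contains $g_j$ for almost all $j\in S$. So
$X'$ contains an $n$-tree $R$ for $\rho'$. Placing $L$ and $R$ above the root
$g_k$ gives an $(n+1)$-tree for $\rho$ in $X$.
\end{proof}

Now let $\Phi$ be a set of formulas $\varphi(x,y)$, with $x$ fixed and $y$
varying. We call $\Phi$ \emph{closed under conjunction} if, whenever
$\varphi(x,y),\psi(x,z)\in\Phi$, the formula
$\varphi(x,y)\wedge\psi(x,z)$ with $y,z$ made disjoint is equivalent to a
member of $\Phi$, up to renaming the parameter variables. A
\emph{$\Phi$-type} is a nonempty consistent set of instances $\varphi(x,d)$
of members of $\Phi$.

\begin{thm}\label{thm:ext}
Suppose $\Phi$ is closed under conjunction, $|\Phi|<\lambda$, and no member
of $\Phi$ has \sop2. If $M$ is a free model of size $\lambda$ and $p$ is a
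$\Phi$-type over $M$, then $Mc$ is free for some $c\models p$.
\end{thm}

\begin{proof}
Call $(N,q)$ \emph{admissible} if $N\supseteq M$ is a free model of size
$\lambda$ and $q\supseteq p$ is a $\Phi$-type over $N$. Admissible pairs are
ordered by inclusion, and are closed under unions of chains of length at most
$\lambda$. Starting from $(M,p)$, go through the $\lambda$ formulas
$\theta(x)$ of $T^*$ over $M$. For each one, pass to an admissible extension
whose type is inconsistent with $\theta$, if there is one. Take unions at
limits and at the end. The resulting admissible pair $(N,q)$ satisfies:
\begin{itemize}
\item[$(*)$] if $\theta(x)$ is over $M$ and is consistent with $q$, then it
is consistent with $q'$ for every admissible $(N',q')$ extending $(N,q)$.
\end{itemize}
We may assume that $q$ is closed under finite conjunctions.

Given a formula $\zeta(x,s)$ over $M$, let $\zeta^*(x,s)$ say that
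$\zeta(x,\FC)$ is a linked subset of $P$ and $s$ is $\le$ one of its
elements. For every $c$, the set $\zeta^*(c,\FC)$ is linked and downward
closed.

\begin{clm}\label{clm:omit}
Let $\Gamma(x)$ be a set of fewer than $\lambda$ formulas over $M$ such that
$q\cup\Gamma$ is consistent, and let $\zeta(x,s)$ be over $M$. Then
$q\cup\Gamma\cup\{\neg\zeta^*(x,t_i)\}$ is consistent for some $i<\lambda$.
\end{clm}

The claim implies the theorem. Indeed, list the formulas $\zeta(x,s)$ over
$M$ as $\langle\zeta_\xi:\xi<\lambda\rangle$. Choose $i(\xi)$ by induction on
$\xi$ so that $q\cup\{\neg\zeta^*_\xi(x,t_{i(\xi)}):\xi<\lambda\}$ is
consistent, and let $c$ realize this set. An $Mc$-definable linked set has
the form $\zeta_\xi(c,\FC)$, and so contains no $t_j$ with $j\ge i(\xi)$.
Thus $Mc$ is free.

Suppose the claim fails. Then for each $j<\lambda$ there are
$\varphi_j(x,d_j)\in q$ and a finite conjunction $\theta_j$ from $\Gamma$
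which together imply $\zeta^*(x,t_j)$. Since $|\Phi|,|\Gamma|<\lambda$, the
pair $(\varphi_j,\theta_j)$ has a constant value $(\varphi,\theta)$ on an
unbounded $S\subseteq\lambda$. So
\begin{equation}\label{eq:force}
\varphi(x,d_j)\wedge\theta(x)\vdash\zeta^*(x,t_j)\qquad(j\in S).
\end{equation}
Write $N$ as an increasing union of sets $A_j$, $j<\lambda$, each of size
less than $\lambda$. For $j\in S$ let
\[
B_j=\{d\text{ from }A_j:\varphi(x,d)\wedge\varphi(x,d_j)\wedge\theta(x)
\text{ is inconsistent}\}.
\]

\begin{clm}\label{clm:uniform}
For each $j\in S$ there is one formula $\psi_j(x,e_j)\in q$ which is
inconsistent with $\varphi(x,d)$ for every $d\in B_j$.
\end{clm}

Otherwise the sets
$\{d\in B_j:\varphi(x,d)\wedge\sigma(x)\text{ is consistent}\}$, for
$\sigma\in q$, are nonempty. As $q$ is closed under conjunctions, they all
belong to one ultrafilter on $B_j$. Let $d^*$ realize the limit type of this
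ultrafilter over $N$. Then $q'=q\cup\{\varphi(x,d^*)\}$ is consistent, and
$(\Sk(Nd^*),q')$ is admissible by Lemma~\ref{lem:free}(2). The condition
defining $B_j$ passes to the limit, so
$\varphi(x,d^*)\wedge\varphi(x,d_j)\wedge\theta(x)$ is inconsistent. Hence
$\theta$ is inconsistent with $q'$, though consistent with $q$. This
contradicts $(*)$ and proves Claim~\ref{clm:uniform}.

Shrinking $S$, assume $\psi_j=\psi$ for all $j\in S$. Put
\begin{gather*}
\chi(x;y,z)=\varphi(x,y)\wedge\psi(x,z),\qquad g_j=(d_j,e_j),\\
Y_s=\{(d,e):\varphi(x,d)\wedge\theta(x)\vdash\zeta^*(x,s)\}.
\end{gather*}
We check the assumptions of Proposition~\ref{prp:tree}. Clause (a) holds
because $q$ is consistent. Clause (b) holds by \eqref{eq:force} and downward
closure. For (c), let $s$ be off the chain and let $(d,e)\in Y_s$ be from
$N$. For almost all $j\in S$, the tuple $d$ is from $A_j$ and $s\perp t_j$.
For such $j$, a realization $c$ of
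$\varphi(x,d)\wedge\varphi(x,d_j)\wedge\theta(x)$ would put both $s$ and
$t_j$ into the linked set $\zeta^*(c,\FC)$. So $d\in B_j$, and
$\varphi(x,d)$ is inconsistent with $\psi(x,e_j)$, as required.

Therefore $\chi$ has \sop2. But $\chi$ is equivalent to a member of $\Phi$.
This contradiction proves Claim~\ref{clm:omit} and the theorem.
\end{proof}

\section{More on \sop2, \sopp\ and the $\lhd^*_\lambda$-order}

We first prove (A), in the form of a construction.

\begin{thm}\label{thm:main}
Let $T$ be \nsop2, and let $\lambda>|T|$ be regular with
$2^\lambda=\lambda^+$. Suppose $T^*$ interprets $T$ and $\Tord$, and
$|T^*|\le\lambda$. Then $T^*$ has a model $M$ in which the interpreted model
of $T$ is $\lambda^+$-saturated and the interpreted order is not. If
$|T^*|<\lambda$, we can also make $M$ itself $\lambda$-saturated.
\end{thm}

\begin{proof}
We may assume that $T^*$ has Skolem functions. Let $P$ consist of the open
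intervals $(a,b)$, $a<b$, of the interpreted order, under reverse inclusion.
Two intervals are compatible exactly when they meet. Let $t_i=(a_i,b_i)$ be
given by Lemma~\ref{lem:chain}. Let $\Phi$ consist of the translations into
$T^*$ of the formulas $\varphi(x,y)$ of $T$ with $x$ a single variable, all
variables being restricted to the domain of the interpretation. This $\Phi$
satisfies the assumptions of Theorem~\ref{thm:ext}.

Build an increasing continuous chain
$\langle M_\alpha:\alpha<\lambda^+\rangle$ of free models of size $\lambda$.
At a successor step, realize one $\Phi$-type over $M_\alpha$ by
Theorem~\ref{thm:ext} and take the Skolem hull. There are at most
$2^\lambda=\lambda^+$ such types over each $M_\alpha$, so by the usual
bookkeeping we can realize all of them in $M=\bigcup_\alpha M_\alpha$. Every
subset of $M$ of size at most $\lambda$ lies in some $M_\alpha$. Hence the
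model of $T$ interpreted in $M$ is $\lambda^+$-saturated.

On the other hand, $M$ omits the consistent type
$\{a_i<x<b_i:i<\lambda\}$. For if $c\in M$ realized it, the intervals
containing $c$ would form an $M$-definable linked set containing every $t_i$,
whereas $M$ is free.

If $|T^*|<\lambda$, add to the bookkeeping all $T^*$-types over subsets
$B\subseteq M_\alpha$ with $|B|<\lambda$. Such a type is finitely satisfiable
in $\Sk(B)$, which has size less than $\lambda$. So it extends to a complete
type over the current model which is finitely satisfiable in $\Sk(B)$. By
Lemma~\ref{lem:free}(2), realizing this extension preserves freeness.
\end{proof}

\begin{cor}\label{cor:main}
\begin{enumerate}
\item If $T$ is $\lhd^*_{\lambda^+}$-maximal for some regular $\lambda>|T|$
with $2^\lambda=\lambda^+$, then $T$ has \sop2.
\item If $T$ is $\lhd^*$-maximal and $2^\lambda=\lambda^+$ for arbitrarily
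large regular $\lambda$, then $T$ has \sop2.
\end{enumerate}
\end{cor}

\begin{proof}
If $T$ is \nsop2, then by Theorem~\ref{thm:main} no $T^*$ witnesses
$\Tord\lhd^*_{\lambda^+}T$ for any regular $\lambda>|T|$ with
$2^\lambda=\lambda^+$.
\end{proof}

The last sentence of Theorem~\ref{thm:main} covers the variant of $\lhd^*$ in
\cite{ShUs} in which $|T^*|<\lambda$ and only $\kappa$-saturated models of
$T^*$ are tested, for any $\kappa\le\lambda$.

\begin{rmk}
In \cite{ShUs} the cardinal $\lambda$ is taken to be large enough; here this
means $\lambda>|T|$. Some such restriction is necessary (compare \cite{Ul}).
Let $T=\Th({}^\omega\mathbb{Q},E_n)_{n<\omega}$, where $E_n$ is agreement on
the first $n$ coordinates. This theory is countable and stable. Interpret $T$
and $(\mathbb{Q},<)$ in $T^*=\Th(V_{\omega+\omega},\in)$. If the model of $T$
in $M\models T^*$ is $\aleph_1$-saturated, then $M$ has nonstandard integers,
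and every $\omega$-sequence from $\mathbb{Q}^M$ is an initial segment of an
internal sequence. By overspill, $\mathbb{Q}^M$ is $\aleph_1$-saturated. So
$\Tord\lhd^*_{\aleph_1}T$, whether or not CH holds.
\end{rmk}

We turn to (B), which needs no cardinal arithmetic.

\begin{thm}\label{thm:sopp}
Let $\vartheta(x,y)$ be a formula of a theory $T$.
\begin{enumerate}
\item If $\vartheta$ has \sop2, then it has \sopp.
\item If $\vartheta$ has \sopp, then $\vartheta^{\langle k\rangle}$ has \sop2
for some $k\ge1$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Take $n=1$, $m=2$ and $a_{\langle\eta_0,\eta_1\rangle}=a_{\eta_1}$.

(2) We may assume that $T$ is countable. Let $n$, $m$ and
$\langle a_{\bar\eta}\rangle$ be as in Definition~\ref{dfn:sop}(2), inside a
model of $T$. Adjoin to this model the tree $P={}^{\omega>}2$, the map
$\bar\eta\mapsto a_{\bar\eta}$, and Skolem functions. Let $T^*$ be the theory
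of the resulting structure, with $\vartheta$ relativized to the model of $T$.
Clause (b) of the definition is a sentence of $T^*$, and so is clause (a) for
finite chains of any given length. Hence both hold for the tree $P$ of $\FC$.

Apply Section 2 with $\lambda=\aleph_1$ and
$\Phi=\{\vartheta^{\langle k\rangle}:k\ge1\}$, and suppose that no member of
$\Phi$ has \sop2. By (a), the set
\[
p=\{\vartheta(x,a_{\langle t_{i_0},\dots,t_{i_n}\rangle}):
i_0<\dots<i_n<\lambda\}
\]
is a $\Phi$-type over the free model $\Sk(\{t_i:i<\lambda\})$. By
Theorem~\ref{thm:ext}, some free model $N$ contains a realization $c$ of $p$.

Define when a strictly increasing tuple $\bar s=\langle
s_0,\dots,s_\ell\rangle$ from $P$ is \emph{rich}, by downward induction on
$\ell\le n$. For $\ell=n$ this means that $\vartheta(c,a_{\bar s})$ holds.
For $\ell<n$ it means that the set
\[
W_{\bar s}=\{u>s_\ell:\langle s_0,\dots,s_\ell,u\rangle\text{ is rich}\}
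\]
contains $m$ pairwise incomparable elements. For each $\ell$ this is a first
order condition over $c$. No $\langle s_0\rangle$ is rich. Otherwise,
unwinding the definition would give a map $h:{}^{n\ge}m\to P$ preserving
order and incomparability, such that $c$ realizes the set which (b) declares
inconsistent.

We reach a contradiction by showing that every
$\bar s=\langle t_{i_0},\dots,t_{i_\ell}\rangle$ with $i_0<\dots<i_\ell$ and
$\ell\le n$ is rich. For $\ell=n$ this holds as $c\models p$. Let $\ell<n$.
By downward induction, the $N$-definable set $W_{\bar s}$ contains almost all
$t_i$. Use Lemma~\ref{lem:free}(1) $m$ times to choose
$j_0<\dots<j_m$ and $u_0,\dots,u_{m-1}\in W_{\bar s}$ with
\[
t_{j_r}\le u_r\quad\text{and}\quad u_r\perp t_{j_{r+1}}\qquad(r<m).
\]
Namely, start with $j_0=0$, and at step $r$ apply the lemma to
$\{u\in W_{\bar s}:u\ge t_{j_r}\}$. If $r<r'$ then
$u_{r'}\ge t_{j_{r+1}}$, so $u_r\perp u_{r'}$. Thus the $u_r$ are pairwise
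incomparable, and $\bar s$ is rich.
\end{proof}

The assumption $2^\lambda=\lambda^+$ was used only for the bookkeeping in
Theorem~\ref{thm:main}. It lets us apply Theorem~\ref{thm:ext} to models no
larger than the length of the chain $\langle t_i\rangle$. We do not know
whether it can be dropped.

\begin{qst}
Is it provable in ZFC that every $\lhd^*$-maximal theory has \sop2?
\end{qst}

\end{document}
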